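\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}^1}

\begin{document}
\title{Nonarchimedean Lyapunov exponents of typical critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an algebraic family of rational maps over a nonarchimedean field of characteristic $0$. We prove that, at almost every parameter for the bifurcation measure, the critical orbits equidistribute and their Lyapunov exponents exist and equal the exponent of the equilibrium measure. Wild ramification and any number of Julia critical points are allowed. For one-parameter families in zero or large residue characteristic, we show that almost every Berkovich parameter with positive exponent is a classical point. Over $\mathbb{C}_p$, at almost every parameter with negative exponent and no potential good reduction, the critical points lie in wandering domains.
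\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a complete, algebraically closed, nontrivially valued nonarchimedean field of characteristic $0$. For a rational map $\phi$ of degree $d\ge2$ over such a field, write $\phi^\#$ for its chordal derivative and $\mu_\phi$ for its equilibrium measure on the Berkovich line $\mathsf{P}^1$. The Lyapunov exponent of $\phi$, and its exponent at a point $z$, are
\[
L(\phi):=\int\log\phi^\#\,d\mu_\phi,\qquad L_\phi(z):=\lim_{n\to\infty}\frac1n\log(\phi^n)^\#(z).
\]

The ergodic theorem gives no information on $L_\phi(z)$ when $z$ is a critical value. Nie \cite{Nie} proved that the lower limit is nonnegative at the Julia critical value of a tame polynomial with only one Julia critical point and no wandering nonclassical Julia point. Examples in the same paper show that it can be $0$, and that it can be $-\infty$ when there are two Julia critical points.

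In this paper we determine the exponents of critical values at almost every parameter, in every algebraic family of rational maps.

\subsection{Statement of main results}

Let $V$ be an irreducible affine variety over $K$ of dimension $m\ge1$. A \emph{family} $f$ of degree $d$ is given by a pair $F=(F_0,F_1)$ of binary forms of degree $d$ over $K[V]$ with invertible resultant. A \emph{marked point} $a:V\to\PP$ is given by a pair $A\in K[V]^2$ with no common zero. Such lifts always exist Zariski locally.

For $x\in V^\an$, let $K_x$ be the completed algebraic closure of the residue field $\mathcal{H}(x)$. We obtain a map $f_x\in K_x(z)$ and an orbit $a_n(x):=f_x^n(a(x))$. Set
\[
G_a(x):=\lim_{n\to\infty}d^{-n}\log\|F_x^n(A(x))\|.
\]
Marked points $a^1,\dots,a^m$ define a Radon measure on $V^\an$, see \cite{CL,CLD}:
\[
\nu:=dd^cG_{a^1}\wedge\dots\wedge dd^cG_{a^m}.
\]
For $m=1$ this is the \emph{activity measure} studied by Irokawa \cite{Irokawa}. If $V$ is finite over an open subset of the moduli space and the $a^i$ are the $2d-2$ critical values, then $\nu$ is a multiple of the \emph{bifurcation measure}.

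\begin{theorem}\label{thm:main}
Let $a$ be any one of $a^1,\dots,a^m$.
\begin{enumerate}
\item If $\varphi$ is continuous on $(V\times\PP)^\an$, then for $\nu$-almost every $x$,
\[
\frac1n\sum_{j=0}^{n-1}\varphi(x,a_j(x))\longrightarrow\int\varphi(x,\cdot)\,d\mu_{f_x}.
\]
\item For $\nu$-almost every $x$ and every sufficiently large $\ell$,
\[
\log(f_x^n)^\#(a_\ell(x))=nL(f_x)+O\big(\sqrt n\,\log^4n\big).
\]
In particular $L_{f_x}(a_\ell(x))$ exists and equals $L(f_x)$.
\end{enumerate}
\end{theorem}

By the chain rule, one can take $\ell=0$ unless the orbit of $a(x)$ contains a critical point. On the moduli space the theorem applies to all $2d-2$ critical orbits at once.

Two questions now arise that have no complex counterpart. First, a typical parameter is a priori only a Berkovich point, and it could correspond to a whole disk of maps. The next result rules this out when the exponent is positive. Following \cite{FRL25}, call $\phi$ \emph{affine Bernoulli} if there is a segment $I$ of nonclassical points whose preimage is a union of at least two subsegments of $I$, each mapped affinely onto $I$ with slope at least $2$ in absolute value.

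\begin{theorem}\label{thm:classical}
Suppose that $V$ is a curve and that the residue characteristic of $K$ is $0$ or greater than $d$. For $\nu$-almost every $x$, exactly one of the following holds.
\begin{enumerate}
\item The map $f_x$ has potential good reduction.
\item The map $f_x$ is affine Bernoulli.
\item The parameter $x$ belongs to $V(K)$, the point $a(x)$ belongs to the classical Julia set of $f_x$, and $L(f_x)>0$.
\end{enumerate}
\end{theorem}

In case (3), Theorem \ref{thm:main} shows that the marked orbit satisfies the Collet--Eckmann condition.

Second, in the presence of wild ramification $L(f_x)$ can be negative. In that case wandering domains are typical.

\begin{theorem}\label{thm:wandering}
Let $K=\mathbb{C}_p$, and let $V$ have any dimension. For $\nu$-almost every $x$ such that $L(f_x)<0$ and $f_x$ does not have potential good reduction, each $a^i(x)$ lies in a wandering Fatou component of $f_x$.
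\end{theorem}

Example \ref{ex} exhibits both situations. We also locate the atoms of activity measures.

\begin{proposition}\label{prop:atom}
If $V$ is a curve and $\nu(\{x\})>0$, then $f_x$ has potential good reduction.
\end{proposition}

We do not know whether typical parameters with positive exponent are classical when the residue characteristic is positive and at most $d$, or when $\dim V>1$.

\subsection{Motivation and background}

Exponents of invariant measures are by now well understood. Favre and Rivera-Letelier \cite{FRL25} extended the lower bounds of Jacobs \cite{Jacobs} and Nie to ergodic measures of arbitrary rational maps. They also proved \cite[Th\'eor\`eme C]{FRL25} that a tame map satisfies $L(\phi)\ge0$, with equality exactly when it has potential good reduction or is affine Bernoulli, and that $\mu_\phi$ is carried by classical points when $L(\phi)>0$. Theorem \ref{thm:classical} is the counterpart of this trichotomy in parameter space. Likewise, Proposition \ref{prop:atom} corresponds to the fact that $\mu_\phi$ has an atom only if $\phi$ has potential good reduction \cite[Th\'eor\`eme E]{FRL10}.

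The measure $\nu$ is the natural one from the arithmetic point of view: Galois orbits of generic sequences of postcritically finite maps equidistribute $p$-adically to the normalized bifurcation measure \cite{YZ}. Wandering domains over $\mathbb{C}_p$ were discovered by Benedetto \cite{Ben02}, through an inductive choice of parameter.

Over $\mathbb{C}$, Levin, Przytycki and Shen \cite{LPS} proved that the lower exponent of the critical value of $z^d+c$ is nonnegative when there is no attracting cycle in $\mathbb{C}$. For almost every $c$ with respect to harmonic measure, the exponent is positive \cite{GS00,Smirnov} and in fact equals $\log d$ \cite{GS15}. De Th\'elin, Gauthier and Vigny \cite{DGV} obtained positivity at typical parameters of general algebraic families. Over $K$ positivity can fail, and the exponent has to be computed without any prior expansion.

\subsection{Brief overview of the proofs}

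Theorem \ref{thm:main} follows from exponential decay of correlations for the sequence $a_n(x)$, with $x$ distributed according to $\nu$. To prove this decay, we intersect the graph of $a_n$ with the curve $\{f_x^k(z)=w\}$ and integrate by parts on that curve. The two curves may be extremely close to each other. We separate them by an exponentially small generic perturbation of $a_n$, which costs only a factor $n$.

Three known ideas lie behind this argument: the vanishing self-intersection of the Green current, as used by Dujardin and Favre \cite{DF}; the measurement of test functions by the mass of their Laplacian, as in Dinh and Sibony \cite{DS}; and the replacement of a point by a small disk, as in \cite{FRL06}.

For Theorem \ref{thm:classical} we use parameter puzzles, in the spirit of Kiwi's work on cubic polynomials \cite{Kiwi}. Nested parameter pieces can fail to shrink to a point because the degrees with which they cover the dynamical pieces may grow. We show that these degrees are bounded at a typical parameter.

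\subsection*{Structure of the paper}
Section \ref{sec:back} collects the potential theory that we need, and Section \ref{sec:decay} proves the decay of correlations. Theorems \ref{thm:main} and \ref{thm:wandering} and Proposition \ref{prop:atom} are proved in Section \ref{sec:typical}, and Theorem \ref{thm:classical} in Section \ref{sec:classical}. Section \ref{sec:ex} gives examples.

\section{Background}\label{sec:back}

General references are \cite{BR,Ben19}, and \cite{Thuillier} for potential theory on curves. Replacing $|\cdot|$ by a power, we assume that $e\in|K^\times|$. We write $K^\circ$ for the valuation ring and $\xi_G$ for the Gauss point. For vectors $Z,Z'$ lifting points $z,z'$, put $Z\wedge Z'=Z_0Z_1'-Z_1Z_0'$, so that the chordal distance is $[z,z']=|Z\wedge Z'|/(\|Z\|\|Z'\|)$.

\subsection{Functions on curves}

Let $X$ be a smooth projective curve. The Laplacian on $X^\an$ is normalized by $\Delta\log|h|=\operatorname{div}(h)$. A continuous function $\psi$ is \emph{admissible} if it is piecewise polynomial on a finite graph of nonclassical points with type II vertices, and locally constant off that graph. We write $\|\Delta\psi\|$ for the total variation of its Laplacian.

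\begin{lemma}\label{lem:product}
Admissible functions satisfy
\[
\|\Delta(\psi_1\psi_2)\|\le2\|\psi_1\|_\infty\|\Delta\psi_2\|+2\|\psi_2\|_\infty\|\Delta\psi_1\|.
\]
If $|\psi_i|\le1$ for $1\le i\le N$, and the first and second partial derivatives of a polynomial $\Theta$ are bounded by $1$ on the range of $(\psi_i)$, then
\[
\|\Delta\Theta(\psi_1,\dots,\psi_N)\|\le(N+1)\sum_i\|\Delta\psi_i\|.
\]
\end{lemma}

\begin{proof}
On a common graph with length element $ds$, we have
\[
\Delta\Theta=\sum_i\partial_i\Theta\,\Delta\psi_i+\sum_{i,j}\partial_{ij}\Theta\,\psi_i'\psi_j'\,ds,
\qquad
\int(\psi_i')^2ds\le\|\psi_i\|_\infty\|\Delta\psi_i\|.
\]
Both bounds follow from the Cauchy--Schwarz inequality.
\end{proof}

We call $u\in(K^\circ)^s$ \emph{general} if its reduction avoids a suitable proper algebraic subset.

\begin{lemma}\label{lem:general}
Let $\sum_Ih_Iu^I$ be a polynomial with coefficients in $K(X)$, and let $\Gamma$ be a finite graph of nonclassical points with type II vertices. For general $u$, we have $|\sum_Ih_Iu^I|=\max_I|h_I|$ on $\Gamma$.
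\end{lemma}

\begin{proof}
Subdivide $\Gamma$ so that each open edge is the skeleton of an annulus on which the nonzero $h_I$ are units, and so that the set of $I$ with $|h_I|$ maximal is constant along the edge. On such an annulus, the dominant $h_I$ are constant multiples of one monomial, up to smaller terms. Cancellation on the edge is therefore a single nontrivial polynomial condition on the reduction of $u$. At each vertex, cancellation is also a proper algebraic condition.
\end{proof}

\subsection{Green functions}

Fix a closed embedding of $V$ in an affine space, and put $\|x\|=\max(1,\max_i|x_i|)$. Fix $R\in|K^\times|$ with $R\ge1$, and set
\[
\cC:=\{x\in V^\an:\|x\|\le eR\},\qquad \chi:=\min\big(1,\log^+(eR/\|x\|)\big).
\]
The set $\cC$ is compact and contains the support of $\chi$. Since $R$ is arbitrary, it suffices to prove almost sure statements for $\chi\nu$.

Define $g_k(x,z)=d^{-k}\log\|F_x^k(Z)\|-\log\|Z\|$ and $g=\lim g_k$. On each fiber,
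\begin{equation}\label{eq:green}
d^{-k}(f_x^k)^*\delta_{\xi_G}=\delta_{\xi_G}+\Delta g_k(x,\cdot),\qquad \mu_{f_x}=\delta_{\xi_G}+\Delta g(x,\cdot).
\end{equation}

\begin{lemma}\label{lem:holder}
There are $c,\alpha>0$ such that, for $x\in\cC$, $k\ge0$, classical points $z,z'$ and $0<\rho\le1$,
\begin{gather}
|g_k|\le c,\qquad|g-g_k|\le cd^{-k},\qquad|g_k(x,z)-g_k(x,z')|\le c[z,z']^\alpha,\label{eq:holder}\\
\int\log^+\frac{\rho}{[\,\cdot\,,z]}\,d\mu_{f_x}\le c\rho^\alpha.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
We have $g_k=\sum_{j<k}d^{-j}g_1\circ f^j$. The coefficients of $F$ and the inverse of its resultant are bounded on $\cC$. Hence $g_1$ is bounded, and there is $M>1$ such that, on every chordal ball of radius $M^{-1}$, the function $g_1(x,\cdot)$ is constant and $f_x$ is $M$-Lipschitz. If $[z,z']\le M^{-i}$, the first $i$ terms of the sum agree at $z$ and $z'$. This gives \eqref{eq:holder} with $\alpha=\log d/\log M$.

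By \eqref{eq:green}, the integral in \eqref{eq:tail} equals $g(x,\xi)-g(x,z)$, where $\xi$ is the boundary point of the open chordal ball of radius $\rho$ about $z$. Now apply \eqref{eq:holder} and the continuity of $g$.
\end{proof}

\subsection{Test functions}

Let $P(x,Z)$ be a polynomial over $K^\circ$, of degree at most $q$ in $x$ and homogeneous of degree $q'$ in $Z$. Put $|P|_*=|P|/(\|x\|^q\|Z\|^{q'})\le1$. A \emph{basic function} of bidegree $(q,q')$ and \emph{floor} $r\in|K^\times|\cap(0,1]$ is a function
\[
\varphi=\log\max(|P_1|_*,\dots,|P_s|_*,r).
\]
It takes values in $[\log r,0]$, and on each fiber it is constant on chordal balls of radius $r$.

A \emph{test function} is a $\mathbb{Q}$-linear combination of basic functions. Test functions form a lattice which contains $1$ and separates points. By the Stone--Weierstrass theorem they are dense among the continuous functions on $(\overline V\times\PP)^\an$, where $\overline V$ is the projective closure. We write
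\[
\varphi(a_n)(x)=\varphi(x,a_n(x)),\qquad\bar\varphi(x)=\int\varphi(x,\cdot)\,d\mu_{f_x},
\]
and we define $\bar\varphi^{(k)}$ like $\bar\varphi$, using $d^{-k}(f_x^k)^*\delta_{\xi_G}$ in place of $\mu_{f_x}$.

By a \emph{curve in $V$} we mean the normalization $X$ of the projective closure of a closed irreducible curve in $V$. We denote its degree by $\delta(X)$, its part over $V$ by $X^\circ$, and the measure $\Delta G_a$ on $(X^\circ)^\an$ by $\nu_X$.

From now on, $c$ denotes constants that may depend on $V$, $F$, $A$, $R$ and the bidegrees. They do not depend on curves, floors or iteration indices, and they remain valid after extension of $K$.

\begin{lemma}\label{lem:test}
Let $\varphi$ be basic. Then $|\bar\varphi^{(k)}-\bar\varphi|\le cd^{-k}$ on $\cC$. On any curve $X$ in $V$, the functions $\chi$, $\varphi(a_n)$ and $\bar\varphi^{(k)}$ are admissible, and
\[
\|\Delta\chi\|\le c\,\delta(X),\qquad\|\Delta\varphi(a_n)\|\le cd^n\delta(X),\qquad\|\Delta\bar\varphi^{(k)}\|\le c\,\delta(X).
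\]
\end{lemma}

\begin{proof}
The Laplacian of $\varphi$ on a fiber has total variation at most $2q'$. The first claim therefore follows from \eqref{eq:green} and \eqref{eq:holder}.

If the $h_i$ are polynomials in $x$ of degree at most $N$, then the Laplacian of $\log\max|h_i|$ on $X$ has total variation at most $2N\delta(X)$. Now $\varphi$ is a difference of two expressions $\log\max|Q_i(x,Z)|$, with the $Q_i$ of bidegree $(q,q')$, and $F_x^n(A(x))$ has degree at most $cd^n$ in $x$. This gives the bounds for $\chi$ and $\varphi(a_n)$.

Let $w$ and $u_i$ be indeterminates, with the Gauss norm. Write $F_x^k(Z)\wedge(w,1)=\prod_l(Z\wedge Z^l)$. The roots $Z^l$ project to the points of $(f_x^k)^*\delta_{\xi_G}$, and
\[
\prod_l\max_i|Q_i(x,Z^l)|=\Big|\operatorname{Res}_Z\Big(F_x^k(Z)\wedge(w,1),\ \sum_iu_iQ_i\Big)\Big|.
\]
The right side is a maximum of absolute values of polynomials in $x$ of degree at most $cd^k$. Taking logarithms and dividing by $d^k$ gives the last bound.
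\end{proof}

In particular $\bar\varphi^{(k)}$ and $\bar\varphi$ are continuous on $V^\an$.

\section{Decay of correlations}\label{sec:decay}

\begin{proposition}\label{prop:key}
Let $\varphi$ be basic with floor $r$, and put $\lambda=1+\log(1/r)$. Let $X$ be a curve in $V$, and let $\psi$ be an admissible function on $X^\an$ supported over $\cC$. Then for all $n\ge0$,
\[
\Big|\int\psi\,\big(\varphi(a_n)-\bar\varphi\big)\,d\nu_X\Big|\le c\lambda(\lambda+n)d^{-n}\big(\|\Delta\psi\|+\delta(X)\|\psi\|_\infty\big).
\]
\end{proposition}

\begin{proof}
Put $N=\|\Delta\psi\|+\delta(X)\|\psi\|_\infty$, $B=F^n(A)$ and $\Psi=\psi\,\varphi(a_n)$. By Lemmas \ref{lem:product} and \ref{lem:test}, $\|\Delta\Psi\|\le c\lambda d^nN$. Choose $\varepsilon\in K^\times$ such that $\rho=|\varepsilon|$ satisfies
\[
\rho<\min(r,d^{-n/\alpha}),\qquad\log(1/\rho)\le c(\lambda+n).
\]
On $(X^\circ)^\an$, the positive measures $\sigma_k=\Delta\big(d^{-k}\log\|F^k(B)\|\big)$ have finite support and converge weakly to $d^n\nu_X$. We fix $k$, and let it tend to infinity at the end.

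\smallskip
\emph{Step 1: the preimage curve.} Take $W=(w,1)$ with $w\in K^\circ$ general. Let $Y$ be the smooth projective model, possibly disconnected, of the curve $\{F_x^k(Z)\wedge W=0\}\subset X^\circ\times\PP$. It comes with maps $\pi:Y\to X$, of degree $d^k$, and $z:Y\to\PP$. By Lemma \ref{lem:general},
\begin{equation}\label{eq:w1}
|F^k(B)\wedge W|=\|F^k(B)\|\quad\text{on }\operatorname{supp}\Delta\Psi.
\end{equation}
We can also arrange that
\begin{equation}\label{eq:w2}
\sum_{f_x^k(z)=w}\varphi(x,z)=d^k\bar\varphi^{(k)}(x)\quad\text{for }x\in\operatorname{supp}\sigma_k.
\end{equation}
Indeed, the two sides differ by $\int\log[f_x^k(\cdot),w]\,\Delta\varphi(x,\cdot)$. The measure $\Delta\varphi(x,\cdot)$ has finite support, so this integral vanishes once $w$ avoids finitely many residue classes.

Let $\Phi=(\psi\circ\pi)\cdot\varphi(\pi,z)$, a function on $Y^\an$. The map $z$ has degree at most $cd^k\delta(X)$, because $F^k_x$ has degree at most $cd^k$ in $x$. The $Q_i$ of the previous proof thus give sections of a line bundle of degree at most $cd^k\delta(X)$ on $Y$, and so $\|\Delta\varphi(\pi,z)\|\le cd^k\delta(X)$. Also $\|\Delta(\psi\circ\pi)\|\le d^k\|\Delta\psi\|$. Therefore
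\begin{equation}\label{eq:Phi}
\|\Delta\Phi\|\le c\lambda d^kN.
\end{equation}

\emph{Step 2: perturbing the marked point.} Let $B'=B+\varepsilon UB$, where $U$ is a general $2\times2$ matrix over $K^\circ$. Apply Lemma \ref{lem:general} to $F^k(B')\wedge W$ on $X$ and to $Z\wedge B'$ on $Y$, viewed as polynomials in $U$. Using the constant term of the first together with \eqref{eq:w1}, and the linear terms of the second, we get
\begin{align}
\|F^k(B)\|&\le|F^k(B')\wedge W|\le\|F^k(B')\|&&\text{on }\operatorname{supp}\Delta\Psi,\label{eq:U1}\\
\rho\|Z\|\|B\|&\le|Z\wedge B'|\le\|Z\|\|B\|&&\text{on }\operatorname{supp}\Delta\Phi.\label{eq:U2}
\end{align}

Let $D$ be the divisor on $\pi^{-1}(X^\circ)$ defined by $Z\wedge B'=0$. Its image $\pi_*D$ is the divisor of $F^k(B')\wedge W$ on $X^\circ$. At a point of $D$ we have $[z,a_n]\le\rho<r$, so $\Phi=\Psi\circ\pi$ there. Integrating by parts on $X$ gives
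\[
d^{-k}\int\Phi\,dD-\int\Psi\,d\sigma_k=\int d^{-k}\log\frac{|F^k(B')\wedge W|}{\|F^k(B)\|}\,\Delta\Psi.
\]
Since $\|B'\|=\|B\|$, it follows from \eqref{eq:U1} and \eqref{eq:holder} that the integrand lies in $[0,c\rho^\alpha]$. Hence
\begin{equation}\label{eq:first}
\Big|d^{-k}\int\Phi\,dD-\int\Psi\,d\sigma_k\Big|\le c\lambda N.
\end{equation}

\emph{Step 3: integration by parts on $Y$.} The function
\[
H=\log|Z\wedge B'|-d^{-k}\log\|F^k(Z)\|-d^{-k}\log\|F^k(B)\|
\]
does not depend on the lift $Z$ of $z$. Over $X^\circ$, if $Z$ is a local lift without zeros, then $F^k(Z)$ is a unit times the constant vector $W$. So the middle term is harmonic, and $\Delta H=D-\pi^*\sigma_k$. By \eqref{eq:w2},
\[
d^{-k}\int\Phi\,dD-\int\psi\,\bar\varphi^{(k)}\,d\sigma_k=d^{-k}\int H\,\Delta\Phi.
\]
On $\operatorname{supp}\Delta\Phi$, \eqref{eq:U2} and \eqref{eq:holder} give $|H|\le c+\log(1/\rho)$. Combining this with \eqref{eq:Phi} and \eqref{eq:first}, we obtain
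\[
\Big|\int\psi\,\big(\varphi(a_n)-\bar\varphi^{(k)}\big)\,d\sigma_k\Big|\le c\lambda(\lambda+n)N.
\]
Let $k\to\infty$ and divide by $d^n$.
\end{proof}

The bound is linear in the degree of the curve, and this allows us to pass to higher dimension.

\begin{corollary}\label{cor:decay}
Let $a$ be one of $a^1,\dots,a^m$. Let $\varphi_1,\varphi_2$ be basic with floors at least $r$, and put $\lambda=1+\log(1/r)$. For $0\le j\le n$,
\begin{gather}
\Big|\int\chi\,(\varphi_2(a_n)-\bar\varphi_2)\,d\nu\Big|\le c\lambda(\lambda+n)d^{-n},\label{eq:mean}\\
\Big|\int\chi\,(\varphi_1(a_j)-\bar\varphi_1)(\varphi_2(a_n)-\bar\varphi_2)\,d\nu\Big|\le c\lambda^2(\lambda+n)d^{j-n}.\label{eq:cov}
\end{gather}
\end{corollary}

\begin{proof}
On a curve $X$, apply Proposition \ref{prop:key} with $\psi=\chi$ and with $\psi=\chi\,(\varphi_1(a_j)-\bar\varphi_1^{(k)})$, and let $k\to\infty$. By Lemmas \ref{lem:product} and \ref{lem:test}, both bounds hold for $\nu_X$, with an extra factor $\delta(X)$.

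Say $a=a^1$. By the construction of Monge--Amp\`ere measures through uniform approximation of potentials \cite{CL,CLD}, $\nu$ is the weak limit, as all $N_i\to\infty$, of
\[
d^{-(N_1+\dots+N_m)}\,(a^1_{N_1},\dots,a^m_{N_m})^*\delta,
\]
where $\delta$ is the Dirac mass at the Gauss point of $(\PP)^m$. Let $K'$ be the completed algebraic closure of $K(u_2,\dots,u_m)$ with its Gauss norm. The equations $a^i_N=u_i$, for $2\le i\le m$, define a possibly empty effective $1$-cycle $\sum n_XX$ in $V_{K'}$. By B\'ezout's theorem, $\sum n_X\delta(X)\le cd^{(m-1)N}$.

Take $N_2=\dots=N_m=N$ and let $N_1\to\infty$ first. We see that $\nu$ is the weak limit of the images in $V^\an$ of the measures $d^{-(m-1)N}\sum n_X\nu_X$. These measures satisfy both bounds uniformly in $N$, and the integrands are continuous with compact support.
\end{proof}

\section{Typical orbits and their exponents}\label{sec:typical}

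\begin{lemma}\label{lem:lln}
Let $\varphi_n$ be basic functions of a fixed bidegree, with floors $r_n$ such that $\log(1/r_n)=O(\log n)$. For $\nu$-almost every $x$,
\[
\sum_{j<n}\big(\varphi_j(a_j)-\bar\varphi_j\big)(x)=O\big(\sqrt n\,\log^4n\big).
\]
\end{lemma}

\begin{proof}
We use the Rademacher--Menshov argument. Let $\eta_j$ be the $j$th summand, and let $N=2^s$. For $i\le j<N$, the trivial bound and \eqref{eq:cov} give
\[
\int\chi\,\eta_i\eta_j\,d\nu=O\big(\min(s^2,N^2d^{i-j})\big).
\]
So $\int\chi\,(\sum_{j\in I}\eta_j)^2d\nu=O(|I|s^3)$ for every interval $I\subset[0,N)$.

Let $\Sigma_s$ be the sum of $(\sum_{j\in I}\eta_j)^2$ over all dyadic intervals $I\subset[0,N)$. Then $\int\chi\,\Sigma_s\,d\nu=O(Ns^4)$. By the Borel--Cantelli lemma, almost everywhere $\Sigma_s\le Ns^6$ for large $s$. Each interval $[0,n)$ with $n\le N$ is a disjoint union of at most $s+1$ dyadic intervals, so $(\sum_{j<n}\eta_j)^2\le(s+1)\Sigma_s$.
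\end{proof}

Next we allow logarithmic singularities.

\begin{proposition}\label{prop:singular}
Suppose that the form $P(x,\cdot)$ is nonzero for every $x\in V^\an$, and put $\varphi=\log|P|_*$. For $\nu$-almost every $x$ there is $\kappa>0$ such that
\begin{equation}\label{eq:slow}
|P|_*(x,a_n(x))\ge n^{-\kappa}\quad\text{for all large }n,
\end{equation}
and $\sum_{\ell\le j<n}(\varphi(a_j)-\bar\varphi)(x)=O(\sqrt n\,\log^4n)$ for every large $\ell$.
\end{proposition}

\begin{proof}
Put $\varphi_r=\max(\varphi,\log r)$. On $\cC$ the norm of $P(x,\cdot)$ is bounded below. Factoring it into linear forms and using \eqref{eq:tail}, we find $\beta>0$ such that
\begin{equation}\label{eq:trunc}
0\le\bar\varphi_r-\bar\varphi=O(r^\beta)\quad\text{uniformly on }\cC.
\end{equation}
Choose $r_n\in|K^\times|$ comparable to $n^{-2/\beta}$. For large $n$, the function $\varphi_{r_n}-\varphi_{r_n^2}$ is nonnegative, and it is at least $1$ where $|P|_*\le r_n^2$. By \eqref{eq:mean} and \eqref{eq:trunc}, the set where $|P|_*(a_n)\le r_n^2$ has $\chi\nu$-measure $O(n^{-2})$.

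The Borel--Cantelli lemma now gives \eqref{eq:slow}, and shows that almost everywhere $\varphi(a_n)=\varphi_{r_n^2}(a_n)$ for large $n$. Apply Lemma \ref{lem:lln} to the functions $\varphi_{r_n^2}$. The errors $\bar\varphi_{r_n^2}-\bar\varphi$ are summable by \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:lln} gives (1) for test functions. The general case follows by approximating $\varphi$ uniformly over $\cC$ by a sequence of test functions.

Let $P$ be the form of degree $2d-2$ obtained by homogenizing $F_0'F_1-F_0F_1'$. It is nonzero on every fiber, because $K$ has characteristic $0$, and
\[
f_x^\#(z)=\frac{|P(x,Z)|}{\|Z\|^{2d-2}}\cdot\Big(\frac{\|F_x(Z)\|}{\|Z\|^d}\Big)^{-2}.
\]
Scale $P$, $F_0$ and $F_1$ to have coefficients in $K^\circ$. Then $\log f^\#$ equals $\log|P|_*-2\log\max(|F_0|_*,|F_1|_*)$ plus a function of $x$ alone. Over $\cC$, the logarithm of the maximum agrees with a basic function. So (2) follows from the chain rule, Proposition \ref{prop:singular} and Lemma \ref{lem:lln}.
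\end{proof}

For the next two proofs, recall that the fiber of $(V\times\PP)^\an$ over $x$ is the quotient of $\mathsf{P}^1_{K_x}$ by the absolute Galois group of $\mathcal{H}(x)$.

\begin{proof}[Proof of Theorem \ref{thm:wandering}]
Since $\mathbb{C}_p$ is separable, countably many test functions are dense. Hence for almost every $x$, Theorem \ref{thm:main}(1) holds for all $\varphi$ simultaneously. Fix such an $x$, satisfying also Theorem \ref{thm:main}(2), with $L(f_x)<0$.

There is $M$ such that $f_x$ maps every sufficiently small chordal ball, of center $z$ and radius $\rho$, into a ball of radius $\max(f_x^\#(z)\rho,M\rho^2)$. Put $\rho_n=\rho_0(f_x^n)^\#(a_\ell(x))$. This sequence decays exponentially, whereas $f_x^\#(a_{\ell+n}(x))=e^{o(n)}$. So if $\rho_0$ is small, then $M\rho_n\le f_x^\#(a_{\ell+n}(x))$ for all $n$. By induction, $f_x^n$ maps the ball of radius $\rho_0$ about $a_\ell(x)$ into a ball of radius $\rho_n$. Thus $a(x)$ is in the Fatou set.

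Suppose that its component is preperiodic. A periodic Fatou component is either an immediate attracting basin or an open affinoid bounded by finitely many type II points \cite[Chapter 9]{Ben19}. In both cases, the closure of the orbit meets the Julia set in a finite set of type II points. Such points have finite Galois orbits. By equidistribution, $\mu_{f_x}$ is then carried by a finite set, so $f_x$ has potential good reduction \cite[Th\'eor\`eme E]{FRL10}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atom}]
Let $\varphi$ be basic, and let $U$ be a small neighborhood of $x$. Choose an admissible $\psi$ supported in $U$, with $0\le\psi\le1$ and $\psi(x)=1$. Proposition \ref{prop:key} gives
\[
\nu(\{x\})\limsup_{n\to\infty}|\varphi(a_n)(x)-\bar\varphi(x)|\le2\|\varphi\|_\infty\,\nu(U\setminus\{x\}).
\]
The right side can be made arbitrarily small. Hence the Dirac masses at $a_n(x)$ converge, in the fiber over $x$, to the image of $\mu_{f_x}$. Any accumulation point $\xi\in\mathsf{P}^1_{K_x}$ of the $a_n(x)$ is fixed by the Galois group, so $\mu_{f_x}=\delta_\xi$. We conclude again by \cite[Th\'eor\`eme E]{FRL10}.
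\end{proof}

\section{Typical parameters are classical}\label{sec:classical}

In this section $V$ is a curve, and the residue characteristic $p$ is $0$ or greater than $d$. We may assume that $a$ is not preperiodic for the generic map of the family, since otherwise $\nu=0$.

\subsection{Puzzle pieces}

We are free to replace $V$ by a finite cover, to delete finitely many classical points, and to conjugate the family. So we may assume that $V$ is smooth, that the critical values are marked points, and that there is a finite forward invariant set $S_0$ of marked points containing $0,1,\infty$. Let $X$ be the smooth completion of $V$.

Put $S_k(t)=f_t^{-k}(S_0(t))$. These sets increase with $k$. A \emph{piece of level $k$} of $f_t$ is a component of the complement of the convex hull of $S_k(t)$, that is, a maximal open disk disjoint from $S_k(t)$. We use two facts.

\begin{enumerate}
\item[(P1)] The map $f_t^k$ sends a piece of level $k$ into a disk omitting $0,1,\infty$. By the Schwarz lemma, the piece of level $k$ containing $z$ has chordal radius at most $1/(f_t^k)^\#(z)$.
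\item[(P2)] If a piece of level $k-1$ contains no critical value, then each component of its preimage is a piece of level $k$ and is mapped isomorphically onto it.
\end{enumerate}
For (P2), recall that a connected finite \'etale Galois cover whose degree is invertible in the residue field is trivial over a disk, and is a Kummer cover over an annulus \cite[\S6.3]{Berk}. The resulting disks are maximal, because the preimage of the hull of $S_{k-1}$ lies in the hull of $S_k$.

Let $T_k(t)$ consist of $S_k(t)$, the critical values and $a(t)$. Let $Z_k\subset X(K)$ consist of $X\setminus V$ and the parameters where the cardinality of $T_j(t)$ drops for some $j\le k$. The sets $T_k(t)$ form a curve of bidegree $O(d^k)$ in $X\times\PP$, so its discriminant shows that $\#Z_k=O(d^{2k})$.

By semistable reduction, we can add type II points to the $Z_k$ to get increasing finite sets $\Lambda_k\subset X^\an$, with $\#\Lambda_k=O(d^{2k})$, such that every component $\Omega$ of $X^\an\setminus\Lambda_k$ is an open disk or annulus. Punctured disks count as annuli here.

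The monodromy group of $T_k$ embeds in a product of iterated wreath products of the symmetric group on $d$ letters. Its order is therefore invertible in the residue field. So the points of $T_k$ become disjoint analytic sections over a cover $\widetilde\Omega\to\Omega$, which is trivial if $\Omega$ is a disk and Kummer if $\Omega$ is an annulus.

The cross-ratios of these sections omit $0,1,\infty$. On a disk or annulus, such a function has absolute value everywhere less than $1$, everywhere equal to $1$, or everywhere greater than $1$. Consequently:
\begin{enumerate}
\item[(P3)] The combinatorial type of the labelled tree spanned by $T_k(t)$ does not depend on $t\in\widetilde\Omega$.
\end{enumerate}
In particular, a piece of level less than $k$ that contains a point of $S_k$ can be continued over $\widetilde\Omega$. Its continuation has the form $\{|z-\sigma(t)|<|\sigma(t)-\sigma'(t)|\}$, for two sections $\sigma,\sigma'$ of $S_k$. Inclusions between such pieces persist over $\widetilde\Omega$, and so does the absence of critical values.

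The deck group of a Kummer cover fixes each point of the skeleton. Together with (P3), this gives:
\begin{enumerate}
\item[(P4)] If a continued piece contains some $a_j(t)$ at a point $t$ of the skeleton of $\widetilde\Omega$, then it is invariant under the deck group.
\end{enumerate}

\subsection{Parameter pieces}

Call $x\in V^\an$ \emph{typical} if $L:=L(f_x)>0$, if $x$ lies in no $\Lambda_k$, if Theorem \ref{thm:main}(2) holds at $x$, and if for some $\kappa$ and all large $n$ the point $a_n(x)$ is at chordal distance at least $n^{-\kappa}$ from $T_0(x)$. Maps with potential good reduction have $L\le0$. So by Propositions \ref{prop:atom} and \ref{prop:singular}, almost every $x$ with $L(f_x)>0$ is typical.

Fix a typical $x$, and put $k_n=\lceil n^{3/4}\rceil$ and $k_n'=\lceil n^{4/5}\rceil$. For large $j$ and all $k$,
\[
\log(f_x^k)^\#(a_j(x))=kL+O\big((j+k)^{2/3}\big).
\]
By (P1), there is $n_1$ such that, for $j\ge n_1$ and $k\ge k_j-1$, the piece of level $k$ containing $a_j(x)$ has chordal radius at most $e^{-kL/2}$ and contains no critical value. This piece also contains the ball of radius $M^{-k}(j+k)^{-\kappa}$ about $a_j(x)$, where $M$ is a Lipschitz constant of $f_x$.

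Now let $n$ be large and $n_1\le j\le n$. By these two bounds, the piece $D_{j,n}$ of level $k_n$ containing $a_j(x)$ is strictly larger than the piece of level $k_n'$ containing $a_j(x)$. Hence $D_{j,n}$ contains a point of $S_{k_n'}(x)$.

Let $\Omega_n$ be the component of $X^\an\setminus\Lambda_{k_n'}$ containing $x$, and choose compatible lifts of $x$ to the covers $\widetilde\Omega_n$. Continue the pieces $D_{j,n}$ over $\widetilde\Omega_n$, and set
\[
\mathcal{D}_n(t)=\{z:f_t^{\,j-n_1}(z)\in D_{j,n}(t)\text{ for }n_1\le j\le n\}.
\]
By (P2) and (P3), $f_t^{\,n-n_1}$ maps $\mathcal{D}_n(t)$ isomorphically onto $D_{n,n}(t)$ for every $t$. The inverse is analytic in both variables. Therefore
\[
\mathcal{D}_n(t)=\{|z-s_n(t)|<\rho_n(t)\},
\]
where $s_n$ is analytic and $\rho_n$ is the absolute value of an analytic unit. In particular $\log\rho_n$ is harmonic. Moreover $\rho_n(x)\to0$, and $\mathcal{D}_{n+1}(t)\subset\mathcal{D}_n(t)$ on $\widetilde\Omega_{n+1}$.

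Put $b=a_{n_1}$. For large $n$ it has no pole on $\Omega_n$, because $a$ is one of the sections in $T_{k'_n}$. Let $\widetilde E_n$ be the component of
\[
\{t\in\widetilde\Omega_n:|b(t)-s_n(t)|<\rho_n(t)\}
\]
containing the lift of $x$, and let $E_n\subset\Omega_n$ be its image. These are the \emph{parameter pieces} of $x$, and they are nested.

By the maximum principle there are two possibilities. Either $\widetilde E_n$ is an open disk and maps isomorphically onto $E_n$, or it is an annulus whose skeleton lies in that of $\widetilde\Omega_n$. In the second case $\mathcal{D}_n$ is invariant under the deck group, by (P4). We then replace $s_n$ by its average over this group, whose order is a unit in $K^\circ$, and regard $s_n$ and $\rho_n$ as functions on $\Omega_n$.

\begin{lemma}\label{lem:inside}
For almost every typical $x$, the closure of $E_n$ is contained in $\Omega_{n+1}$ for all large $n$.
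\end{lemma}

\begin{proof}
We must show that $\overline{E_n}$ misses $\Lambda_{k'_{n+1}}$. Since $\nu$ is inner regular, it suffices to do this for almost every typical $x$ near a given typical point $x_0$.

The orbit of $a(x_0)$ lies in the Julia set of $f_{x_0}$, because its derivatives are unbounded. We may assume that this orbit is infinite, since only countably many classical parameters make $a$ preperiodic. Take two pieces of $f_{x_0}$ with disjoint closures, around two points of the orbit. Each has positive equilibrium measure and contains a point of some $S_k(x_0)$.

They continue to open subsets $\mathcal{P}_0,\mathcal{P}_1$ of $(V\times\PP)^\an$ over a neighborhood of $x_0$. Here we use (P4) if $x_0$ lies on the relevant skeleton; otherwise the cover splits near $x_0$. Choose a connected open set $U\ni x_0$, with finite boundary and compact closure in this neighborhood, such that $\overline{\mathcal{P}_0}$ and $\overline{\mathcal{P}_1}$ are disjoint over $\overline U$.

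For $i=0,1$ choose a test function $\varphi_i$ supported in $\mathcal{P}_i$, with $0\le\varphi_i\le1$ and $\bar\varphi_i(x_0)>0$. Put $\varphi_2=1-\varphi_0-\varphi_1$. Choose $\theta>0$ and an admissible function $\chi_0$ supported in $U$, with $0\le\chi_0\le1$ and $\chi_0=1$ near $x_0$, such that $\bar\varphi_0,\bar\varphi_1\ge\theta$ on its support.

Fix a large $n$. Let $h=\lceil\log^2n\rceil$, and take times $j_1<\dots<j_J$ in $[n/2,n]$ spaced by $h$, with $J\ge n/(3h)$. Let
\[
\mathcal{Y}=\partial U\cup(U\cap\Lambda_{k'_{n+1}}).
\]
For $y\in\mathcal{Y}$ and $1\le l\le J$, choose $\epsilon_l(y)\in\{0,1\}$ such that $(y,a_{j_l}(y))\notin\overline{\mathcal{P}_{\epsilon_l(y)}}$.

Suppose that $x\in U$ is typical and that $\overline{E_n}$ meets $\Lambda_{k'_{n+1}}$. Let $E'$ be the component of $E_n\cap U$ containing $x$. Its closure contains some $y\in\mathcal{Y}$. If $(x,a_{j_l}(x))\in\mathcal{P}_i$, then $D_{j_l,n}$ lies in $\mathcal{P}_i$ at $x$. By (P3) this inclusion persists over $E'$, so $(y,a_{j_l}(y))\in\overline{\mathcal{P}_i}$. It follows that
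\begin{equation}\label{eq:bad}
\text{there is }y\in\mathcal{Y}\text{ such that }\varphi_{\epsilon_l(y)}(a_{j_l})(x)=0\text{ for all }1\le l\le J.
\end{equation}
It remains to show that the $\chi_0\nu$-measures of the sets \eqref{eq:bad} are summable in $n$.

Define a weight $Q(w)\in[0,1]$ on words $w$ of length at most $J$ in the letters $0,1,2$. For $|w|=J$, put $Q(w)=1$ if there is $y\in\mathcal{Y}$ with $w_l\ne\epsilon_l(y)$ for all $l$, and $Q(w)=0$ otherwise. For shorter words put
\[
Q(w)=\theta\,Q(w0)+\theta\,Q(w1)+(1-2\theta)\max_iQ(wi).
\]
This recursion is monotone and subadditive in the terminal values. For a single $y$, each step gains a factor $1-\theta$. Hence $Q(\emptyset)\le\#\mathcal{Y}\,(1-\theta)^J$. Set
\[
\psi_w=\chi_0\prod_{l\le|w|}\varphi_{w_l}(a_{j_l}),\qquad I_l=\sum_{|w|=l}Q(w)\int\psi_w\,d\nu.
\]
The set \eqref{eq:bad} has $\chi_0\nu$-measure at most $I_J$.

For $l<J$ and $i\in\{0,1,2\}$, let $\psi^i=\sum_{|w|=l}Q(wi)\psi_w$. Then $0\le\psi^i\le1$. Lemmas \ref{lem:product} and \ref{lem:test} give $\|\Delta\psi^i\|=O(nd^{j_l})$, where $j_0=0$. By Proposition \ref{prop:key},
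\[
I_{l+1}=\sum_i\int\psi^i\varphi_i(a_{j_{l+1}})\,d\nu=\sum_i\int\psi^i\bar\varphi_i\,d\nu+O(n^2d^{-h})\le I_l+O(n^2d^{-h}).
\]
The last inequality holds because $\sum_i\bar\varphi_i=1$, $\bar\varphi_2\ge0$ and $\bar\varphi_0,\bar\varphi_1\ge\theta$. Therefore
\[
I_J=O\big(d^{2k'_{n+1}}(1-\theta)^{n/(3h)}+n^3d^{-h}\big),
\]
which is summable. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Shrinking of the parameter pieces}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Every $f_x$ is tame. By \cite[Th\'eor\`eme C]{FRL25}, exactly one of (1), (2) and $L(f_x)>0$ holds. In the last case $a(x)$ is almost surely in the Julia set, by Theorem \ref{thm:main}(2). So it suffices to prove that a typical $x$ satisfying Lemma \ref{lem:inside} is classical.

Let $n$ be large. If $E_n$ is a disk, it lifts isomorphically to $\widetilde\Omega_{n+1}$, and $E_{n+1}$ is again a disk. Thus the $E_n$ are either eventually all disks or eventually all annuli. In both cases $s_n$ and $s_{n+1}$ are analytic on $E_n$, and
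\[
m_n:=\log(\rho_n/\rho_{n+1})
\]
is a nonnegative harmonic function there. Note that $\sum_nm_n(x)=\infty$.

Let $N_n\ge1$ be the number of zeros of $b-s_n$ in $E_n$, and consider on $E_n$ the functions
\[
u_n=\log\frac{|b-s_n|}{\rho_n},\qquad v_n=\log\frac{|b-s_{n+1}|}{\rho_n}.
\]
By Lemma \ref{lem:inside}, $u_n$ tends to $0$ at the boundary of $E_n$. We have $|s_{n+1}-s_n|<\rho_n$ on $\widetilde\Omega_{n+1}$. By the same lemma and compactness, $|s_{n+1}-s_n|/\rho_n$ is bounded away from $1$ on $E_n$. Hence $v_n=u_n$ near the boundary of $E_n$, and $b-s_{n+1}$ also has $N_n$ zeros in $E_n$. Since $E_{n+1}\subset E_n$, we get
\[
N_{n+1}\le N_n.
\]

Thus the $N_n$ are bounded by some $N$. The function $v_n$ vanishes on the boundary of $E_n$, and its Laplacian is a positive measure of mass at most $N$. So all its slopes are at most $N$ in absolute value. On $E_{n+1}$ we have $v_n<-m_n$. Hence every boundary point $y$ of $E_{n+1}$ is at hyperbolic distance at least $m_n(y)/N$ from the boundary of $E_n$.

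Suppose that the $E_n$ are annuli. Their skeleta are nested segments of finite lengths $\ell_n$, and they all contain the retraction $x'$ of $x$. The function $m_n$ is affine and nonnegative on the skeleton, and $m_n(x')=m_n(x)$. If $y_1,y_2$ are the ends of $E_{n+1}$, then
\[
\ell_n-\ell_{n+1}\ge\frac{m_n(y_1)+m_n(y_2)}{N}\ge\frac{m_n(x)}{N}.
\]
This contradicts $\sum_nm_n(x)=\infty$.

So the $E_n$ are disks, and $m_n$ is constant on $E_n$. The radius of $E_{n+1}$ is at most $e^{-m_n(x)/N}$ times that of $E_n$. These radii therefore tend to $0$, and $x\in V(K)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex}
Assume that $|6|=1$ in $K$. Fix an integer $s\ge1$ and $\omega\in K$ with $|\omega|>1$, and consider
\[
f_t(z)=\big(z^2(z-\omega)\big)^s+t,\qquad a(t)=f_t(0)=t.
\]
We have $G_a(t)=\log|t|$ for $|t|>|\omega|$, and $G_a$ is harmonic wherever it is positive. So $\nu$ is a probability measure, carried by parameters with $|t|\le|\omega|$ for which the orbit of $0$ is bounded.

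At such a parameter, the orbit of $\omega$ is bounded as well. The only other finite critical point is $2\omega/3$. Its image has absolute value $|\omega|^{3s}$, so it escapes, with escape rate $\log|\omega|$. The filled Julia set thus contains $0$ and $\omega$ but not $2\omega/3$. It is not a disk, and $f_t$ does not have potential good reduction.

For a monic polynomial $\phi$, the integral $\int\log|z-z_0|\,d\mu_\phi$ is the escape rate of $z_0$. Factoring $f_t'$ therefore gives $L(f_t)=\log|s\omega|$. Only countably many classical parameters send $a$ onto a critical point, so Theorem \ref{thm:main} yields
\[
L_{f_t}(f_t(0))=\log|s\omega|\quad\text{for $\nu$-almost every }t.
\]

For $s=1$ these are tame cubic polynomials with one escaping critical point. This is the setting of Kiwi's Fibonacci example \cite[Example 7.2]{Nie}, whose Julia critical value has lower exponent $0$. By contrast, Theorem \ref{thm:classical} shows that almost every parameter lies in $K$ and has a Julia critical value with exponent $\log|\omega|>0$.

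For $K=\mathbb{C}_p$ with $p\ge5$, take $s=p$ and $1<|\omega|<|p|^{-1}$. The exponent is then negative. By Theorem \ref{thm:wandering}, the critical point $0$ lies in a wandering Fatou component of $f_t$ for almost every Berkovich parameter $t$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, AMS, 2010.

\bibitem{Ben02} R. Benedetto, \emph{Examples of wandering domains in $p$-adic polynomial dynamics}, C. R. Math. Acad. Sci. Paris 335 (2002), 615--620.

\bibitem{Ben19} R. Benedetto, \emph{Dynamics in one non-archimedean variable}, Grad. Stud. Math. 198, AMS, 2019.

\bibitem{Berk} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006), 215--235.

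\bibitem{CLD} A. Chambert-Loir and A. Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277.

\bibitem{DGV} H. De Th\'elin, T. Gauthier and G. Vigny, \emph{Parametric Lyapunov exponents}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. 81 (2006), 221--258.

\bibitem{DF} R. Dujardin and C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

\bibitem{FRL06} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361.

\bibitem{FRL10} C. Favre and J. Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. 100 (2010), 116--154.

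\bibitem{FRL25} C. Favre and J. Rivera-Letelier, \emph{Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne}, arXiv:2504.20280.

\bibitem{GS00} J. Graczyk and G. \'Swi\c{a}tek, \emph{Harmonic measure and expansion on the boundary of the connectedness locus}, Invent. Math. 142 (2000), 605--629.

\bibitem{GS15} J. Graczyk and G. \'Swi\c{a}tek, \emph{Lyapunov exponent and harmonic measure on the boundary of the connectedness locus}, Int. Math. Res. Not. (2015).

\bibitem{Irokawa} R. Irokawa, \emph{Activity measures of dynamical systems over non-archimedean fields}, arXiv:1901.01075.

\bibitem{Jacobs} K. Jacobs, \emph{Lower bounds for non-Archimedean Lyapunov exponents}, arXiv:1510.02440.

\bibitem{Kiwi} J. Kiwi, \emph{Puiseux series polynomial dynamics and iteration of complex cubic polynomials}, Ann. Inst. Fourier 56 (2006), 1337--1404.

\bibitem{LPS} G. Levin, F. Przytycki and W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent. Math. 205 (2016), 363--382.

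\bibitem{Nie} H. Nie, \emph{Nonarchimedean Lyapunov exponents of polynomials}, arXiv:2202.13550.

\bibitem{Smirnov} S. Smirnov, \emph{Symbolic dynamics and Collet--Eckmann conditions}, Int. Math. Res. Not. (2000), 333--351.

\bibitem{Thuillier} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}

\end{document}
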